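# Approximating the John Ellipsoid without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the John Ellipsoid of an arbitrary polytope in $\mathbb R^n$ to accuracy $1+\eta$ in $\tilde O(\sqrt n\log R+\eta^{-1/2})$ rounds. Each round is as cheap as a dense leverage score computation, and $R$ measures the quality of a given interior point. A second algorithm shows that the running time which Cohen, Cousins, Lee and Yang proved for symmetric polytopes holds for all polytopes, up to logarithmic factors.

## 1 Introduction

Let $P=\{x\in\mathbb R^n:Ax\le b\}$, with $A\in\mathbb R^{m\times n}$, be bounded and have nonempty interior. Its John Ellipsoid $E^*$ is the inscribed ellipsoid of largest volume. Dilating $E^*$ about its center by a factor $n$ covers $P$, and $\sqrt n$ suffices when $P$ is centrally symmetric [Joh48].

For symmetric $P$, Cohen, Cousins, Lee and Yang [CCLY19] find a $(1+\eta)$-approximation with $O(\eta^{-1}\log(m/n))$ leverage score computations, in time $O(\eta^{-1}mn^2\log(m/n))$. Symmetry tells their algorithm where the center is. The polytopes that arise in sampling and in cutting plane methods are usually not symmetric, and then the center has to be found together with the shape.

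### 1.1 Our Contribution

We remove the symmetry hypothesis and reduce the exponent of $1/\eta$ from $1$ to $1/2$.

Write $s_i(x)=b_i-a_i^\top x$, where the rows $a_i^\top$ of $A$ are nonzero. We are given an interior point $x_0$. Let $R\ge2$ satisfy
$$s_i(x)\le R\,s_i(x_0)\qquad\text{for all }x\in P\text{ and }i\in[m].$$
If $P$ lies between balls of radii $r<r'$ about $x_0$, then $R=1+r'/r$ works.

A *round* is a constant number of the following operations:

- forming $\sum_i y_ia_ia_i^\top$ or $\sum_i y_ia_i$;
- evaluating $a_i^\top Xa_i$ or $a_i^\top h$ for all $i$;
- coordinatewise operations on vectors;
- multiplication, inversion or Cholesky factorization of $n\times n$ matrices.

Like an iteration of [CCLY19], a round takes time $O(mn^{\omega-1})$, where $\omega\in(2,3]$ is any achievable matrix multiplication exponent. We work in real arithmetic with scalar $\exp$ and $\log$.

**Theorem 1.1 (Informal).** For $\eta\in(0,1)$, a deterministic algorithm (Algorithm 1) uses
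$$O\big((\sqrt n\log R+\eta^{-1/2})\log^8(2m/\eta)\big)$$
rounds and returns an ellipsoid $E$ with center $x$ such that
$$E\subseteq P\subseteq x+(1+\eta)n\,(E-x),\qquad \mathbf{vol}(E)\ge e^{-\eta n}\,\mathbf{vol}(E^*).$$

With $\eta=\epsilon/n$ we obtain a $(1-\epsilon)$-approximation of the maximal volume. The table compares running times for this task. Throughout, $\tilde O$ hides polylogarithmic factors.

| | Polytopes | Time with $\omega=3$ | Time with general $\omega$ |
|---|---|---|---|
| [Nem99, Ans02] | all | $\tilde O(m^{3.5})$ | $\tilde O(m^{\omega+1/2})$ |
| [CCLY19] | symmetric | $\tilde O(mn^3/\epsilon)$ | $\tilde O(mn^{\omega}/\epsilon)$ |
| Theorem 1.1 | all | $\tilde O(mn^{2.5}/\sqrt\epsilon)$ | $\tilde O(mn^{\omega-1/2}/\sqrt\epsilon)$ |

The term $\sqrt n\log R$ matches the iteration count of the Lee–Sidford method for linear programming [LS19]. Our output does solve a linear feasibility problem, since it contains a nonzero $y\ge0$ with $A^\top y=0$. At low accuracy it is faster to hand this part of the work to a linear programming solver.

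**Theorem 1.2 (Informal).** Given $R$, a randomized algorithm (Algorithm 2) achieves the same guarantee with high probability in time
$$\eta^{-1}\,(mn^{\omega-1}+n^{2.5})\cdot\operatorname{polylog}(mR/\eta).$$

In particular, the bound $\tilde O(\eta^{-1}mn^2)$ of [CCLY19] holds for every polytope and every $\eta$.

Ideally, $\tilde O(\eta^{-1/2})$ rounds and linear programs would suffice for every $\eta$. Theorem 1.1 proves this for $\eta\le1/n$, with no linear programs, and this range covers constant-factor volume approximation. For larger $\eta$ we only obtain $\tilde O(\min\{\sqrt n,\eta^{-1}\})$. We prove no lower bound.

### 1.2 Related Works

For general polytopes, Khachiyan and Todd [KT93] gave an interior point algorithm, and [Nem99, Ans02] improved the time to $O(m^{3.5}\log(mR/\epsilon))$. These methods take $\tilde O(\sqrt m)$ Newton steps on systems of order $m$. They remain preferable when $\epsilon$ is very small. Recently, Sun [Sun26] studied the polarity process for this problem, an approach we do not use.

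For symmetric polytopes, [CLS+25, WY24] make the iterations of [CCLY19] cheaper without reducing their number. The algorithms of [LYJ+26] reach high accuracy after a setup phase whose length depends on the conditioning of the instance. For the related $\ell_q$ Lewis weights of a fixed matrix, the number of leverage score computations has fallen from $\tilde O(q^3)$ [FLPS22] to $\tilde O(q^2)$ [GSZ26] and $\tilde O(q)$ [Pad26].

#### 1.2.1 Relation with [LS19] and with packing solvers

Our potential is the variational form of the $\ell_{2/\lambda}$ Lewis weights [CP15], with the center as an additional variable. Minimizing over the shape gives essentially the barrier of [LS19], who take $\lambda\approx1/\log m$. We need $\lambda\approx\eta$, where the potential is badly conditioned.

Two effects cancel as $\lambda$ decreases. Halving $\lambda$ takes only $\tilde O(1+\sqrt{\lambda n})$ short steps, and each step can be carried out in $\tilde O(\lambda^{-1/2})$ rounds.

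The second fact is the main difficulty, because the Hessian of the potential can be enormous at the points an accelerated method visits. We replace the true gradient by one built from spectrally bounded weights, and show that Nesterov's method [Nes04] still works, in the spirit of inexact oracles [DGN14]. The construction of these weights borrows monotone multiplicative updates and trace potentials from packing solvers [LN93, PTZ12, ALO16, JLT20].

## 2 Problem Formulation

The following definition relaxes John's optimality conditions. It adds a centering condition to the definition in [CCLY19].

**Definition 2.1.** An interior point $x$ and weights $w\in\mathbb R^m_{\ge0}$ form a *$(1+\eta)$-approximation* if, with $\bar a_i=a_i/s_i(x)$, the matrix $H=\sum_iw_i\bar a_i\bar a_i^\top$ is invertible and
$$\sum_iw_i=n,\qquad\sum_iw_i\bar a_i=0,\qquad \bar a_i^\top H^{-1}\bar a_i\le1+\eta\quad\forall i\in[m].$$

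**Lemma 2.2 (Approximation gives rounding and volume).** For a $(1+\eta)$-approximation, the ellipsoid $E=\{x+y:y^\top Hy\le1/(1+\eta)\}$ has the properties in Theorem 1.1.

*Proof.* Change coordinates so that $x=0$ and $H=I$. Then $\|\bar a_i\|\le\sqrt{1+\eta}$, so $E\subseteq P$.

Let $y\in P$ and $t=\sqrt{1+\eta}\,\|y\|$. Since $-t\le\bar a_i^\top y\le1$,
$$0\le\sum_iw_i(1-\bar a_i^\top y)(t+\bar a_i^\top y)=nt-\|y\|^2.$$
Hence $\|y\|\le n\sqrt{1+\eta}$, which is the outer containment.

Finally, write $E^*=\{z+Fy:\|y\|\le1\}$ with $F\succ0$. Then $\|F\bar a_i\|\le1-\bar a_i^\top z$, so
$$\operatorname{Tr}F=\sum_iw_i\bar a_i^\top F\bar a_i\le\sqrt{1+\eta}\sum_iw_i(1-\bar a_i^\top z)=n\sqrt{1+\eta}.$$
By the AM–GM inequality, $\mathbf{vol}(E^*)\le(1+\eta)^n\mathbf{vol}(E)$. ∎

A *state* is a pair $p=(M,x)$ with $M\succ0$ and $x\in\operatorname{int}P$. For $\lambda\in(0,1]$ and $c\in\mathbb R^n$, define
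$$u_i(p)=\log\frac{a_i^\top Ma_i}{s_i(x)^2},\qquad w_i(p)=e^{u_i(p)/\lambda},$$
$$\Phi_{\lambda,c}(p)=-\log\det M+\lambda\sum_iw_i(p)+c^\top x.$$
Put
$$\lambda_0=\frac1{8\log(8m)},\qquad\lambda_1=\frac{\eta}{8\log(8m/\eta)}.$$
We minimize $\Phi=\Phi_{\lambda,c}$ in two kinds of *programs*.

- In a *pinned* program, $x=x_0$ is fixed, $c=0$, and $\lambda\in[\lambda_1,1]$.
- In a *free* program, $x$ varies and $\lambda\in[\lambda_1,\lambda_0]$.

In both cases, $\Phi^*$ denotes the minimum and $\operatorname{gap}(p)=\Phi(p)-\Phi^*$.

**Local coordinates.** At a state $p$, take the Cholesky factorization $M=LL^\top$ and set
$$\hat a_i=L^\top a_i/s_i(x),\qquad v_i=\hat a_i/\|\hat a_i\|,\qquad\hat c=L^\top c.$$
Thus $\|\hat a_i\|^2=e^{u_i(p)}$. A *direction* is a pair $Z=(\Delta,h)$ of a symmetric matrix and a vector, with $\|Z\|^2=\|\Delta\|_F^2+\|h\|^2$. In a pinned program the vector component is always zero. Define
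$$p\oplus Z=(Le^\Delta L^\top,\ x+Lh).$$
Every state $p'$ equals $p\oplus Z$ for exactly one $Z$, and we write $d(p,p')=\|Z\|$. If also $p=p'\oplus(\Delta',h')$, then $\Delta'$ has the eigenvalues of $-\Delta$, and $\|h'\|^2=h^\top e^{-\Delta}h$. In particular, $d(p',p)\le2d(p,p')$ whenever $d(p,p')\le1$.

We have
$$u_i(p\oplus Z)=u_i(p)+\log(v_i^\top e^\Delta v_i)-2\log(1-\hat a_i^\top h).\tag{1}$$
Diagonalizing $\Delta$ shows that $t\mapsto u_i(p\oplus tZ)$ is convex. Its derivative at $0$ is
$$\ell_i(Z)=v_i^\top\Delta v_i+2\hat a_i^\top h.$$
Since $\log\det M$ is affine along the rays $t\mapsto p\oplus tZ$, the function $\Phi$ is convex along them.

**Lemma 2.3 (Optimality criteria).** Every program has a minimizer. A state $p$, with $w_i=w_i(p)$, is a minimizer if and only if
$$\sum_iw_iv_iv_i^\top=I\qquad\text{and, in a free program,}\qquad2\sum_iw_i\hat a_i+\hat c=0.$$
At a minimizer we have $\sum_iw_i=n$, $w_i\le1$, $\|\hat a_i\|\le1$ and $\|\hat c\|\le2\sqrt n$. Moreover, $\sum_iw_i\hat a_i\hat a_i^\top$ is at least $\frac34I$ if $\lambda\le\lambda_0$, and at least $(1-\eta/4)I$ if $\lambda=\lambda_1$.

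*Proof.* The slacks and $c^\top x$ are bounded on $P$, and the $a_i$ span $\mathbb R^n$. So $\sum_iw_i(p)$ grows at least like a power of $\|M\|_{op}$, and $M$ is bounded on each sublevel set. It follows that $\det M$, and then every slack, is bounded away from zero there. Thus the sublevel sets are compact.

The criteria say that the derivative along every ray vanishes. By convexity this characterizes minimizers.

The first criterion gives $\sum_iw_i=n$ and $w_i\le1$, and so $\|\hat a_i\|^2=w_i^\lambda\le1$. For a unit vector $y$, Cauchy–Schwarz gives $\sum_iw_i|v_i^\top y|\le\sqrt n$, which bounds $\hat c$.

Finally, suppose $\lambda\le\zeta/(8\log(8m/\zeta))$ with $\zeta\in(0,1]$. Indices with $w_i\ge\zeta/(8m)$ have $\|\hat a_i\|^2\ge1-\zeta/8$. The other indices contribute at most $(\zeta/8)I$ to $\sum_iw_iv_iv_i^\top$. Hence $\sum_iw_i\hat a_i\hat a_i^\top\succeq(1-\zeta/8)^2I$. Take $\zeta=1$ and $\zeta=\eta$. ∎

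## 3 Main Algorithm

Let $\gamma$ be a small absolute constant. Let $N=(2m/\eta)^{C_0}$, where the absolute constant $C_0$ is chosen last and is sufficiently large. In particular $N\ge(m/\lambda_1)^2$. The letter $C$ denotes absolute constants that may change from line to line.

The subroutine Recenter, given by Lemma 3.3, replaces $p$ by a state whose gap in the current program is at most $1/N$.

> **Algorithm 1: Approximate John Ellipsoid inside a general polytope**
>
> 1. Start with the pinned program for $\lambda=1$, and $p=(M,x_0)$ with $M=\big(\sum_ia_ia_i^\top/s_i(x_0)^2\big)^{-1}$.
> 2. Run Lower($\lambda_0$).
> 3. Switch to the free program with $c=-2\sum_iw_i(p)\,a_i/s_i(x_0)$. Recenter.
> 4. While $c^\top Mc>\gamma^2$, set $c\leftarrow(1-\gamma/\sqrt n)c$ and Recenter.
> 5. Set $c\leftarrow0$ and Recenter. Run Lower($\lambda_1$).
> 6. With $\bar a_i=a_i/s_i(x)$, compute $y=\big(\sum_iw_i(p)\bar a_i\bar a_i^\top\big)^{-1}\sum_iw_i(p)\bar a_i$. Return $x$ and the weights $w_i(p)(1-\bar a_i^\top y)$, rescaled to have sum $n$.
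>
> **Lower($\bar\lambda$):** While $\lambda>\bar\lambda$, put $\delta=\gamma/(1+\sqrt{\lambda n}\log m)$, set $\lambda\leftarrow\max\{\bar\lambda,\lambda/(1+\delta)\}$, and Recenter.

**Theorem 3.1 (Main Result).** For every $\eta\in(0,1)$, Algorithm 1 returns a $(1+\eta)$-approximation after $O\big((\sqrt n\log R+\eta^{-1/2})\log^8N\big)$ rounds. It does not need to know $R$.

The proof rests on two lemmas, proved in Appendices B and C. The first says that the gap controls the distance to the minimizer, uniformly in $\lambda$.

**Lemma 3.2 (Growth).** Let $p^*=(M^*,x^*)$ minimize a program, and let $p=(M,x)=p^*\oplus(\Delta,h)$. Put $r_i=\log(s_i(x)/s_i(x^*))$ and $d=d(p^*,p)$.

(a) If $B\ge1$ bounds $\|\Delta\|_{op}$ and all $|r_i|$, then
$$\|\Delta\|_F^2+\sum_iw_i(p^*)r_i^2\le CB\operatorname{gap}(p).$$

(b) For an absolute constant $\kappa\in(0,1]$, we have $\operatorname{gap}(p)\ge\kappa\min\{d^2,d/2\}$.

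**Lemma 3.3 (Recentering).** In any program, given a state of gap at most $\kappa/16$, we can compute a state of gap at most $1/N$ in $O(\lambda^{-1/2}\log^6N)$ rounds.

Next we bound the effect of changing the parameters.

**Lemma 3.4 (Short steps).** Let $p^*=(L_*L_*^\top,x^*)$ minimize the program with parameters $(\lambda,c)$.

(a) If $\lambda$ is replaced by $\lambda'=\lambda/(1+\delta)$ with $\delta\ge0$, the new gap of $p^*$ is at most $C\delta^2\lambda n\log^2m$.

(b) If the program is free and $c$ is replaced by $c'$ with $\|L_*^\top(c'-c)\|\le\epsilon\le\kappa/2$, the new gap of $p^*$ is at most $\epsilon^2/(4\kappa)$.

*Proof.* (a) Let $w_i=w_i(p^*)$. The tangent line inequality for the exponential gives, for every state $p$,
$$\Phi_{\lambda',c}(p)\ge-\log\det M+c^\top x+\sum_iw_i\big(u_i(p)-\lambda'\log w_i+\lambda'\big).$$
The right side is convex along rays and stationary at $p^*$, so it is minimized there. Since $u_i(p^*)=\lambda\log w_i$ and $w_i\le1$, the new gap is at most
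$$\lambda'\sum_iw_i\big(w_i^\delta-1-\delta\log w_i\big)\le\lambda\delta^2\sum_iw_i\log^2w_i.$$
In the last sum, indices with $w_i\ge m^{-2}$ contribute at most $4n\log^2m$. The rest contribute $O(1)$.

(b) By Lemma 3.2(b), a state $p$ with $d(p^*,p)=d$ satisfies
$$\Phi_{\lambda,c'}(p)-\Phi_{\lambda,c'}(p^*)\ge\kappa\min\{d^2,d/2\}-\epsilon d\ge-\epsilon^2/(4\kappa).\qquad∎$$

To pass from exact to approximate minimizers, put $\rho=(\kappa N)^{-1/2}/\lambda_1$. By the choice of $C_0$, the quantity $n\rho/\eta$ is below any prescribed absolute constant. If $\operatorname{gap}(p)\le1/N$, then Lemma 3.2(b) gives $d(p^*,p)\le\lambda_1\rho$. By (1), for every $\lambda'\ge\lambda_1$,
$$s_i(x)=(1\pm O(\rho))s_i(x^*),\qquad e^{u_i(p)/\lambda'}=(1\pm O(\rho))e^{u_i(p^*)/\lambda'}.\tag{2}$$

**Lemma 3.5 (Output).** If $p$ has gap at most $1/N$ in the free program $(\lambda_1,0)$, then line 6 returns a $(1+\eta)$-approximation.

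*Proof.* The definition of $y$ makes the centering condition exact. For the remaining conditions, use coordinates in which $M^*=I$, and let $w_i^*$ and $\hat a_i$ refer to $p^*$. By (2), $\bar a_i=(1\pm O(\rho))\hat a_i$ and $w_i(p)=(1\pm O(\rho))w_i^*$.

Lemma 2.3 gives $\sum_iw_i^*\hat a_i=0$ and $\sum_iw_i^*\hat a_i\hat a_i^\top\succeq(1-\eta/4)I$. Hence $\|y\|=O(n\rho)$, and the returned weights equal $(1\pm O(n\rho))w_i^*>0$. Therefore
$$\bar a_i^\top H^{-1}\bar a_i\le\frac{1+O(n\rho)}{1-\eta/4}\le1+\eta.\qquad∎$$

*Proof of Theorem 3.1.* The state in line 1 is an exact minimizer. We check inductively that every call to Recenter starts from gap at most $\kappa/16$.

Let $p^*$ be the minimizer before a change of parameters. Its gap after the change is $O(\gamma^2)$:

- In Lower, this is Lemma 3.4(a).
- In line 4, $\|L_*^\top(c'-c)\|\le2\gamma$ by Lemma 2.3. In line 5 the same bound follows from the stopping rule of line 4. Lemma 3.4(b) applies in both cases.
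- In line 3, Lemma 2.3 shows that $p^*$ also minimizes the free program with $c^*=-2\sum_iw_i(p^*)a_i/s_i(x_0)$. By (2), $\|L_*^\top(c-c^*)\|=O(n\rho)\le\gamma$, so Lemma 3.4(b) applies again.

For the new parameters $(\lambda',c')$ we have $\sum_ie^{u_i(p^*)/\lambda'}\le n$ and $\|L_*^\top c'\|=O(\sqrt n)$. So by (2), the new objective values of $p$ and $p^*$ differ by $O(n\rho)$. The new gap of $p$ is therefore $O(\gamma^2+n\rho)\le\kappa/16$. Correctness now follows from Lemmas 3.3 and 3.5.

It remains to count rounds. Halving $\lambda$ takes $O(1+\sqrt{\lambda n}\log m)$ calls to Recenter, and hence
$$O\big(\lambda^{-1/2}\log^6N+\sqrt n\log^7N\big)$$
rounds. Summing over the $O(\log N)$ halvings gives $O(\lambda_1^{-1/2}\log^6N+\sqrt n\log^8N)$.

For line 4, note that the ellipsoid $\{x^*+L_*y:\|y\|\le1\}$ lies in $P$ by Lemma 2.3. Thus
$$\sqrt{c^\top Mc}\le2\|L_*^\top c\|\le2\max_{z,z'\in P}c^\top(z-z').$$
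For the vector $c$ of line 3, the maximum is at most $2R\sum_iw_i(p)\le4nR$. So the loop ends after $O(\sqrt n\log(nR))$ steps. Each takes $O(\log^{6.5}N)$ rounds, and the theorem follows. ∎

## A Preliminaries

### A.1 Scalar Inequalities

Let $\beta(s)=e^s-1-s$. We use the following elementary facts:

- $\beta(s)\ge s^2/(2+|s|)$ for all $s$, and $\beta(s)\le s^2$ for $s\le1$.
- $\lambda\beta(s/\lambda)\ge\beta(s)$ for $\lambda\in(0,1]$, by convexity.
- $-\log(1-t)\le t+t^2$ for $|t|\le1/2$.

### A.2 Matrix Inequalities

For symmetric $J$ and a unit vector $v$, we have $(v^\top Jv)^2\le v^\top J^2v$. If $\|J\|_{op}\le1/2$, then $-\log\det(I+J)\le-\operatorname{Tr}J+\|J\|_F^2$.

**Lemma A.1 ([LT76]).** For $G,X\succeq0$ and an integer $k\ge1$,
$$\operatorname{Tr}(G^{1/2}XG^{1/2})^k\le\operatorname{Tr}(G^kX^k).$$

### A.3 Regression

The next result is used only in Appendix D.

**Lemma A.2 (Theorem 1.2 of [BLL+21]).** Let $A'\in\mathbb R^{m'\times n}$ and $b'\in\mathbb R^{m'}$ have entries of absolute value at most $W$, and let $\epsilon>0$. In time $\tilde O((m'n+n^{2.5})\log(W/\epsilon))$ one can compute, with high probability, a vector $h$ that minimizes $\|A'h+b'\|_1$ up to additive error $\epsilon$.

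## B Proof of Lemma 3.2

Use local coordinates at $p^*$. Put $w_i=w_i(p^*)$, $q_i=\log(v_i^\top e^\Delta v_i)$ and $\delta_i=q_i-2r_i$. By (1), $\delta_i=u_i(p)-u_i(p^*)$.

Since $e^{r_i}=1-\hat a_i^\top h$, Lemma 2.3 gives $\operatorname{Tr}\Delta=\sum_iw_iv_i^\top\Delta v_i$ and $\hat c^\top h=2\sum_iw_i(e^{r_i}-1)$. Therefore
$$\operatorname{gap}(p)=\sum_iw_i\Big[(q_i-v_i^\top\Delta v_i)+2\beta(r_i)+\lambda\beta(\delta_i/\lambda)\Big].$$
The first term in the bracket equals $v_i^\top\beta(\Delta-q_iI)v_i$, because $v_i^\top e^{\Delta-q_iI}v_i=1$. We have $|q_i|\le B$ and $|\delta_i|\le3B$, so Section A.1 yields
$$CB\operatorname{gap}(p)\ge\sum_iw_i\Big[\|(\Delta-q_iI)v_i\|^2+r_i^2+\delta_i^2\Big].$$
Now $\|\Delta v_i\|\le\|(\Delta-q_iI)v_i\|+|\delta_i|+2|r_i|$, and $\sum_iw_i\|\Delta v_i\|^2=\|\Delta\|_F^2$. This proves (a).

For (b), first suppose $d\le1/2$. Then $|\hat a_i^\top h|\le1/2$, so (a) applies with $B=1$, and $|r_i|\ge\frac23|\hat a_i^\top h|$. In a free program, Lemma 2.3 then gives $\sum_iw_ir_i^2\ge\|h\|^2/3$. In a pinned program, $h=0$. In both cases $\operatorname{gap}(p)\ge\kappa d^2$ for an absolute constant $\kappa$.

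If $d>1/2$, convexity along the ray from $p^*$ to $p$ gives $\operatorname{gap}(p)\ge2d\cdot\kappa/4$. ∎

## C Proof of Lemma 3.3

### C.1 Spectrally Bounded Weights

The gradient of a sum of exponentials involves weights $e^{\xi_i}$ that can be huge. The next lemma replaces them by weights whose matrix $\sum_iw_iv_iv_i^\top$ has polylogarithmic norm. A matrix $D$ absorbs the excess, and part (c) pays for $D$.

Put $k=\lceil5\log_2N\rceil$ and $K=900k^2(k+1)$.

**Lemma C.1 (Capping).** Let $v_1,\dots,v_m$ be unit vectors spanning $\mathbb R^n$, and let $\xi_i\le N^2$. In $O(k^2\log k)$ rounds we can compute $w\in\mathbb R^m_{>0}$ and $D\succeq0$ such that

(a) $G:=\sum_iw_iv_iv_i^\top\preceq2KI$;

(b) $\exp(\xi_i-v_i^\top Dv_i)\le w_i$ for all $i$;

(c) $V:=\sum_iw_i(\xi_i-\log w_i)\ge150\operatorname{Tr}D-N^{-3}$.

*Proof.* Start from $w_i^{(0)}=\min\{e^{\xi_i},1/m\}$ and $D_0=0$. Write $G_j=\sum_iw_i^{(j)}v_iv_i^\top$. For $j=0,\dots,k^2-1$, set
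$$D_{j+1}=D_j+(G_j/K)^k,$$
$$w_i^{(j+1)}=\max\Big\{w_i^{(j)},\ \min\big\{(1+\tfrac1k)w_i^{(j)},\ \exp(\xi_i-v_i^\top D_{j+1}v_i)\big\}\Big\}.$$
Output the last $w$ and $D$. Each step takes $O(\log k)$ rounds by repeated squaring. Note that $w_i\le e^{\xi_i}$, so every term of $V$ is nonnegative.

Let $H_j=\operatorname{Tr}(G_j/K)^{k+1}$. We can write $G_{j+1}=G_j^{1/2}(I+X)G_j^{1/2}$ with $0\preceq X\preceq I/k$. Then $(I+X)^{k+1}\preceq I+e(k+1)X$, and Lemma A.1 gives
$$H_{j+1}-H_j\le\frac{e(k+1)}K\sum_i\big(w_i^{(j+1)}-w_i^{(j)}\big)\,v_i^\top(G_j/K)^kv_i.$$
Suppose weight $i$ increases at step $j$, and let $j'\ge j$ be the last step at which it increases. Its final value satisfies
$$\xi_i-\log w_i\ge v_i^\top D_{j'+1}v_i\ge v_i^\top(G_j/K)^kv_i.$$
Summing over the steps and using $G_0\preceq I$, we obtain
$$H_j\le n2^{-k}+\frac{e(k+1)}KV\qquad\text{for all }j\le k^2.\tag{3}$$

For (c), use $t^k\le2^{-k}+2t^{k+1}$ for $t\ge0$. Together with (3) this gives
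$$\operatorname{Tr}D\le3k^2n2^{-k}+V/150.$$
Since $2^k\ge N^5$, part (c) follows.

For (a), let $z=\|G\|_{op}/K$. We have $V\le N^2\operatorname{Tr}G+m\le N^3Kz+N$. If $z\ge2$, then (3) gives $z^k\le1+2e(k+1)N^3$. This contradicts $z^k\ge N^5$.

For (b), suppose it fails for some $i$. Then $w_i^{(0)}=1/m$. The $D_j$ and $w^{(j)}$ are nondecreasing, so weight $i$ was multiplied by $1+1/k$ at every step. Hence $w_i\ge2^k/m>2K$, contradicting (a). ∎

### C.2 The Local Model

Fix a state $p$ with $\Gamma:=\operatorname{gap}(p)\le\kappa/16$, and use local coordinates at $p$. Lemma 3.2(b) gives $d(p^*,p)^2\le\Gamma/\kappa\le1/16$. Hence $\|\hat a_i\|\le2$, by (1) and Lemma 2.3. Define
$$\varphi(Z)=-\log\det M+c^\top x-\operatorname{Tr}\Delta+\hat c^\top h+20\|Z\|^2,$$
$$f(Z)=\varphi(Z)+\lambda\sum_i\exp\big((u_i(p)+\ell_i(Z))/\lambda\big).$$
The function $f$ is $40$-strongly convex, and $f(0)=\Phi(p)$. Let $Z^\circ$ be its minimizer and $f^\circ$ its minimum.

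**Lemma C.2 (Model step).** We have $f(0)\le f^\circ+1/16$. If $Z=(\Delta,h)$ satisfies $f(Z)\le f^\circ+N^{-2}$, then
$$p_Z=\big(L(I+\Delta-8hh^\top)L^\top,\ x+Lh\big)$$
is a state, and $\operatorname{gap}(p_Z)\le(1-\kappa/320)\Gamma+N^{-2}$.

*Proof.* First consider any $Z$ with $\|Z\|\le1/8$, and put $J=\Delta-8hh^\top$. Then $\|J\|_F\le\sqrt2\|Z\|$ and $|\hat a_i^\top h|\le1/4$, so $p_Z$ is a state. By Appendix A,
$$u_i(p_Z)-u_i(p)\le v_i^\top\Delta v_i-8(v_i^\top h)^2+2\hat a_i^\top h+2(\hat a_i^\top h)^2\le\ell_i(Z),$$
and $-\log\det(I+J)\le-\operatorname{Tr}\Delta+10\|Z\|^2$. Therefore
$$f(Z)\ge\Phi(p_Z)+10\|Z\|^2\qquad\text{for }\|Z\|\le1/8.\tag{4}$$

The convex set $\{f\le\Phi^*+1/8\}$ contains $0$. By (4) it misses the sphere $\|Z\|=1/8$, so it lies inside that sphere. It contains every $Z$ with $f(Z)\le f^\circ+N^{-2}$, and so (4) applies to all such $Z$. In particular $f^\circ\ge\Phi^*$, which proves the first claim.

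It remains to bound $f^\circ$ from above. Write $p^*=p\oplus Z^*$, so that $\|Z^*\|^2\le4\Gamma/\kappa$. By convexity along rays, for $t\in[0,1]$,
$$f^\circ\le f(tZ^*)\le\Phi(p\oplus tZ^*)+20t^2\|Z^*\|^2\le\Phi^*+(1-t+80t^2/\kappa)\Gamma.$$
Take $t=\kappa/160$. ∎

### C.3 Acceleration

Let $\tau=1/(C_1K)$ for a sufficiently large absolute constant $C_1$. The next lemma supplies the inequality that a gradient step would give if $f$ were $\tilde O(1/\lambda)$-smooth.

**Lemma C.3 (Substitute gradient).** Given $Y$ with $\|Y-Z^\circ\|\le1/2$, in $O(k^2\log k)$ rounds we can compute directions $g$ and $X^+$ such that, for all $Z$,
$$f(Z)\ge f(X^+)+\frac{\lambda\tau}4\|g\|^2+\langle g,Z-Y\rangle+20\|Z-Y\|^2-\lambda N^{-3}.\tag{5}$$

*Proof.* Strong convexity gives $20\|Z^\circ\|^2\le1/16$, so $\|Y\|\le1$. Hence $\xi_i:=(u_i(p)+\ell_i(Y))/\lambda\le7/\lambda\le N^2$. Take $w$ and $D$ from Lemma C.1, and define
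$$\mathcal L(Z)=\varphi(Z)+\sum_iw_i\big(u_i(p)+\ell_i(Z)-\lambda\log w_i+\lambda\big).$$
The tangent line inequality gives $\mathcal L\le f$. Put $g=(g_1,g_2)=\nabla\mathcal L(Y)$. Then
$$\mathcal L(Z)=\mathcal L(Y)+\langle g,Z-Y\rangle+20\|Z-Y\|^2,\qquad\mathcal L(Y)=\varphi(Y)+\lambda\sum_iw_i+\lambda V.$$
Define
$$\Pi=\tfrac12\lambda\tau\|g\|^2+100\lambda\operatorname{Tr}D.$$
It suffices to find $X^+$ with
$$f(X^+)\le\mathcal L(Y)-\Pi/2+\lambda N^{-3}.\tag{6}$$

Our candidate is
$$X=Y-\lambda\tau g-\lambda(D',0),\qquad D'=D+16\tau^2g_2g_2^\top.$$
Put $y_i=\tau v_i^\top g_1v_i$ and $z_i=2\tau\hat a_i^\top g_2$, so that $y_i+z_i=\tau\ell_i(g)$. If $\Delta_Y$ is the matrix part of $Y$, then $g_1=G-I+40\Delta_Y$ has operator norm at most $3K$. Thus $|y_i|\le1$. The numbers $z_i$ may be large, but $z_i^2\le16\tau^2(v_i^\top g_2)^2$. So Lemma C.1(b) gives
$$\exp\big((u_i(p)+\ell_i(X))/\lambda\big)\le w_ie^{-y_i-z_i-z_i^2}\le w_i\big(1-y_i-z_i+C(y_i^2+z_i^2)\big).$$
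The last step holds because $e^{-y-z-z^2}$ has bounded second derivatives on the strip $|y|\le1$, $z\in\mathbb R$. By Lemma C.1(a),
$$\sum_iw_i(y_i^2+z_i^2)\le\tau^2\operatorname{Tr}(Gg_1^2)+16\tau^2g_2^\top Gg_2\le32K\tau^2\|g\|^2.$$
For the quadratic part we have
$$\varphi(X)\le\varphi(Y)-\lambda\tau\langle\nabla\varphi(Y),g\rangle+41\lambda\operatorname{Tr}D'+20\|X-Y\|^2.$$
Add these estimates and use $\langle\nabla\varphi(Y),g\rangle+\sum_iw_i\ell_i(g)=\|g\|^2$. With Lemma C.1(c) and $C_1$ large, we get
$$\begin{aligned}f(X)-20\|X-Y\|^2&\le\mathcal L(Y)-\lambda V-\lambda\tau(1-CK\tau)\|g\|^2+41\lambda\operatorname{Tr}D\\&\le\mathcal L(Y)-\Pi+\lambda N^{-3}.\end{aligned}\tag{7}$$
The length of the step satisfies
$$\|X-Y\|\le\lambda\tau\|g\|+\lambda\operatorname{Tr}D'\le\sqrt{2\tau\Pi}+32\tau\Pi+\frac\Pi{100}\le\frac{\max\{\Pi,\sqrt\Pi\}}{80}.$$

If $\Pi\le1$, then $20\|X-Y\|^2\le\Pi/2$, and (7) shows that $X$ satisfies (6).

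If $\Pi>1$, strong convexity gives
$$\begin{aligned}f(X)-20\|X-Y\|^2&\ge f^\circ+20\big(\|X-Z^\circ\|^2-\|X-Y\|^2\big)\\&\ge f^\circ-40\|Y-Z^\circ\|\,\|X-Y\|\ \ge\ f^\circ-\Pi/4.\end{aligned}$$
By (7), the right side of (6) is then at least $f^\circ+\Pi/4\ge f(0)$. So $0$ satisfies (6).

In either case, take $X^+$ to be whichever of $X$ and $0$ has the smaller value of $f$. ∎

*Proof of Lemma 3.3.* We minimize $f$ by Nesterov's scheme. Put $\theta=\sqrt{20\lambda\tau}<1$ and start from $X=U=0$. In each step, apply Lemma C.3 at $Y=(X+\theta U)/(1+\theta)$. Then replace $(X,U)$ by $(X^+,U^+)$, where
$$\bar U=(1-\theta)U+\theta Y,\qquad U^+=\bar U-\theta g/40.$$

Let $\mathcal E=f(X)-f^\circ+20\|U-Z^\circ\|^2$. Initially $\mathcal E\le1/8$. As long as $\mathcal E\le1$, both $X$ and $U$ are within $1/2$ of $Z^\circ$. So is $Y$, and Lemma C.3 applies.

Take (5) at $Z=X$ with weight $1-\theta$ and at $Z=Z^\circ$ with weight $\theta$. Since $(1-\theta)(X-Y)+\theta(Z^\circ-Y)=\theta(Z^\circ-\bar U)$ and $\lambda\tau/4=\theta^2/80$, this gives
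$$f(X^+)-f^\circ\le(1-\theta)(f(X)-f^\circ)-\frac{\theta^2}{80}\|g\|^2-\theta\langle g,Z^\circ-\bar U\rangle-20\theta\|Y-Z^\circ\|^2+\lambda N^{-3}.$$
Expanding the square and using convexity of $\|\cdot\|^2$,
$$20\|U^+-Z^\circ\|^2\le20(1-\theta)\|U-Z^\circ\|^2+20\theta\|Y-Z^\circ\|^2+\theta\langle g,Z^\circ-\bar U\rangle+\frac{\theta^2}{80}\|g\|^2.$$
The sum of these inequalities is $\mathcal E^+\le(1-\theta)\mathcal E+\lambda N^{-3}$.

Since $\lambda N^{-3}/\theta\le N^{-2}/2$, the bound $\mathcal E\le1$ persists, and $f(X)\le f^\circ+N^{-2}$ after $O(\theta^{-1}\log N)$ steps. As $\theta^{-1}=O(\lambda^{-1/2}\log^{1.5}N)$, this takes $O(\lambda^{-1/2}\log^5N)$ rounds.

Now replace $p$ by $p_X$ and repeat. By Lemma C.2 the gap stays at most $\kappa/16$, and it falls below $1/N$ after $O(\log N)$ repetitions. ∎

## D Faster Algorithm for Low Accuracy

Here we prove Theorem 1.2 by solving the free program with $\lambda=\lambda_1$ and $c=0$ directly. After scaling the rows and changing coordinates, we may assume $x_0=0$, $b=\mathbf 1$ and $A^\top A=I$. Then $\|a_i\|\le1$, and $\|x\|\le R\sqrt m$ on $P$. Put $\epsilon=(NR)^{-2}$. We call a quantity *polynomially bounded* if it is at most $(NR)^{O(1)}$.

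> **Algorithm 2: Approximate John Ellipsoid through $\ell_1$-regression**
>
> 1. Start from $p=(M,x)=(I/m,0)$.
> 2. Repeat $T=O(\lambda^{-1}\log^2(NR))$ times:
>    - In local coordinates at $p$, put $G=\sum_iw_i(p)v_iv_i^\top$ and $J=\frac\lambda4(I-G)(I+G)^{-1}$.
>    - Compute $h$ by Lemma D.2.
>    - Replace $p$ by whichever of $(L(I+J)L^\top,x)$ and $(M,x+h)$ has smaller $\Phi$.
>    - Replace $(M,x)$ by $\big((1-\epsilon)^2M+\epsilon^3I,\ (1-\epsilon)x\big)$.
> 3. Finish with line 6 of Algorithm 1.

### D.1 Approximation Guarantee

Call a state *regular* if $M\succeq\epsilon^3I$, all slacks are at least $\epsilon$, and $\Phi(p)\le n\log m+2$. The initial state is regular and has $\Phi\le n\log m+1$.

**Lemma D.1 (Size bounds).** For a regular state $p$, both $\sum_iw_i(p)$ and $\operatorname{gap}(p)$ are polynomially bounded. Moreover, Lemma 3.2(a) applies with $B=O(\log(NR))$.

*Proof.* Since $\sum_ia_i^\top Ma_i=\operatorname{Tr}M$, some $e^{u_i(p)}$ is at least $\operatorname{Tr}M/(mR^2)$. Using $\lambda t^{1/\lambda}\ge t-1$ for $t\geq 0$, we get
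$$\Phi(p)\ge\operatorname{Tr}M/(mR^2)-1-n\log\operatorname{Tr}M.$$
So on the set $\{\Phi\le n\log m+2\}$, which contains $p^*$, the quantities $\operatorname{Tr}M$, $\sum_iw_i$ and $-\Phi$ are polynomially bounded.

It remains to bound $M^*$ and $s_i(x^*)$ from below. By Lemma 2.3, the pair $(x^*,w(p^*))$ is a $(1+\eta)$-approximation. Lemma 2.2 then gives $1=s_i(0)\le(1+2n)s_i(x^*)$. By Lemma 2.3 again,
$$(M^*)^{-1}\preceq\tfrac43\sum_iw_i(p^*)a_ia_i^\top/s_i(x^*)^2\preceq12n^2I.\qquad∎$$

The step in $x$ uses piecewise linear approximation, a classical way to reduce separable convex optimization to linear programming [HS90].

**Lemma D.2 (Moving the center).** Let $p$ be regular. One $\ell_1$-regression with $O(m\log(NR))$ rows and polynomially bounded entries, solved to error $\epsilon$, yields $h$ such that $(M,x+h)$ is a state and
$$\Phi(M,x+h)\le\tfrac12\big(\Phi(M,x)+\Phi(M,x')\big)+(m+1)\epsilon$$
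for every $x'$ with $s_i(x')\ge(1-\lambda/4)s_i(x)$ for all $i$.

*Proof.* Put $w_i=w_i(p)$ and $t_i=-a_i^\top h/s_i(x)$. Up to a constant, $\Phi(M,x+h)=\sum_iF_i(t_i)$, where $F_i(t)=\lambda w_i(1+t)^{-2/\lambda}$.

Let $\Omega=16(1+\sum_iw_i)/\lambda$. Let $\phi_i$ equal $F_i$ on $[-\lambda/4,\infty)$ and continue to the left with slope $-\Omega$. On $[-\lambda/2,\infty)$ we have $|F_i'|\le16w_i$. Hence $\phi_i$ is nonnegative, convex and $\Omega$-Lipschitz, and
$$\phi_i(t)\ge F_i(t)\ \text{ for }t\ge-\lambda/2,\qquad\phi_i(t)>1+\sum_jF_j(0)\ \text{ for }t<-\lambda/2.\tag{8}$$

Let $\tilde\phi_i$ interpolate $\phi_i$ linearly at $0$ and at $\pm2^j\epsilon/\Omega$ for $j=0,1,\dots$, stopping once the nodes pass $\pm R/\epsilon$. Extend it with slope $-\Omega$ on the left and slope $0$ on the right. Then $\tilde\phi_i$ is convex, $\tilde\phi_i\ge\phi_i$, and
$$\tilde\phi_i(t/2)\le\tfrac12\big(\phi_i(0)+\phi_i(t)\big)+\epsilon\qquad\text{for }|t|\le R/\epsilon.\tag{9}$$
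For $|t|<\epsilon/\Omega$ this follows from the Lipschitz bound. Otherwise some node $t'$ lies between $t/2$ and $t$. Then $\tilde\phi_i(t/2)$ lies below the chord of $\phi_i$ from $0$ to $t'$, and hence below the chord from $0$ to $t$.

Up to a constant, $\sum_i\tilde\phi_i(t_i)$ is a sum of $O(m\log(NR))$ absolute values of affine functions of $h$, plus a linear term $g^\top h$. Replace the linear term by $|g^\top h+W|-W$, where $W=2R\sqrt m\,\|g\|$. This is an upper bound on $g^\top h$, with equality when $x+h\in P$. We now have an $\ell_1$-regression with polynomially bounded entries.

Compare its approximate solution $h$ with $(x'-x)/2$. By (9),
$$\sum_i\phi_i(t_i)\le\tfrac12\sum_i\Big(F_i(0)+F_i\big(s_i(x')/s_i(x)-1\big)\Big)+(m+1)\epsilon.$$
Taking $x'=x$ and using the second part of (8) shows that every $t_i\ge-\lambda/2$. The first part of (8) then gives the claim. ∎

**Lemma D.3 (Contraction).** Let $p$ be regular with gap $\Gamma$, and let $B$ be as in Lemma D.1. After one iteration the gap is at most $(1-\lambda/(CB))\Gamma+Cm\epsilon$.

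*Proof.* Write $p^*=p\oplus(\Delta,h^*)$, $w_i=w_i(p)$ and $r_i=\log(s_i(x^*)/s_i(x))$. By Lemmas D.1 and 3.2(a), we have $\|\Delta\|_{op}\le B$, $|r_i|\le B$ and $\|\Delta\|_F^2\le CB\Gamma$. Convexity of the exponential, together with (1), gives
$$\Gamma\le\langle I-G,\Delta\rangle+2\sum_iw_ir_i.$$
So one of the two terms is at least $\Gamma/2$.

*Case 1: the first term is at least $\Gamma/2$.* Put $S=\operatorname{Tr}[(G-I)^2(G+I)^{-1}]$. For $t\ge0$ we have $t+1\le4+4(t-1)^2/(t+1)$. With Cauchy–Schwarz this gives
$$\Gamma^2/4\le S\operatorname{Tr}[(G+I)\Delta^2]\le S\big(4\|\Delta\|_F^2+4B^2S\big)\le CB\Gamma S+4B^2S^2.$$
Hence $S\ge\Gamma/(CB)$. Since $\|J\|_{op}\le\lambda/4$, Appendix A shows that the step in $M$ changes $\Phi$ by at most
$$\langle G-I,J\rangle+\lambda^{-1}\operatorname{Tr}[(G+I)J^2]=-\tfrac3{16}\lambda S.$$

*Case 2: the second term is at least $\Gamma/2$.* Let $x'=x+t(x^*-x)$, where $t=\lambda/(C_2B)$ and $C_2$ is a large absolute constant. Then $\log(s_i(x')/s_i(x))=\psi(r_i)$ with $\psi(r)=\log(1-t+te^r)$.

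The function $\psi$ is convex, with $\psi(0)=0$, $\psi'(0)=t$ and $\psi''\ge t/C$ on $[-1,1]$. So $\psi(r)\ge tr+tr^2/(CB)$ for $|r|\le B$. Substituting this bound and using $\beta(s)\le s^2$, we get
$$\lambda\big(e^{-2\psi(r)/\lambda}-1\big)\le-2tr-\frac{2tr^2}{CB}+\frac{16t^2r^2}\lambda\le-2tr.$$
Thus $\Phi(M,x')\le\Phi(p)-t\Gamma/2$. Since $t\le\lambda/4$, Lemma D.2 realizes half of this decrease, up to $(m+1)\epsilon$.

Finally, the last line of the loop turns each slack $s_i$ into $(1-\epsilon)s_i+\epsilon$. It turns $e^{u_i}$ into a number at most $\max\{e^{u_i},\epsilon\}$, and lowers $\log\det M$ by at most $4n\epsilon$. So it raises $\Phi$ by at most $5m\epsilon$. ∎

### D.2 Runtime Analysis

**Theorem D.4 (Restatement of Theorem 1.2).** Algorithm 2 returns a $(1+\eta)$-approximation after $O(\eta^{-1}\log^3(mR/\eta))$ iterations. Each consists of $O(1)$ rounds and one $\ell_1$-regression. With Lemma A.2, it succeeds with high probability and runs in time $\eta^{-1}(mn^{\omega-1}+n^{2.5})\operatorname{polylog}(mR/\eta)$.

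*Proof.* The additive errors in Lemma D.3 accumulate to at most $CBm\epsilon/\lambda\le1/(2N)$. So $\Phi$ never exceeds $n\log m+2$. The last line of the loop enforces the other two conditions of regularity, and by induction every iterate is regular.

The initial gap is polynomially bounded. After $T=O(\lambda^{-1}B\log(NR))$ iterations the gap is therefore at most $1/N$, and Lemma 3.5 applies.

Each regression can be repeated logarithmically many times, keeping the best solution. Then all $T$ regressions succeed with high probability, within the stated time. ∎
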